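\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the fluctuations of the number of ancestors of a recombining chromosome}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a chromosome of scaled length $R$ whose ancestry is traced under the coalescent with recombination until equilibrium is reached. We prove that the number of its ancestors is asymptotically normal with variance $R/(3\log R)$ as $R\to\infty$. The correlation between the numbers of ancestors at two times $R^{-v}$ apart tends to $v^3$ for $0\le v\le1$. As a consequence, the mean equals $R/W(aR)$ up to an additive error that tends to zero, where $W$ is Lambert's function and $a$ is a constant. The proof applies the generator of the ancestral process to a suitable family of test functions.
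\end{abstract}

\section{Introduction}

How many members of a remote generation have contributed genetic material to one present-day chromosome? Wiuf and Hein \cite{WH97} posed this question for Hudson's coalescent with recombination \cite{H83} and studied it by simulation. Derrida and Jung-Muller \cite{DJ99} observed that correlations between a few loci can be computed exactly, whereas global quantities such as the number of ancestors resist calculation. They turned to series expansions, simulations and mean-field theory. Lambert, Mir\'o Pina and Schertzer \cite{LMS21} obtained rigorous results on the material that a single ancestor contributes to a long chromosome. The law of the number of ancestors has remained open, and we know of no published result that gives even the order of its variance.

Here we determine this law asymptotically. We show that the fluctuations are Gaussian, that the variance is one third of the mean, and that the fluctuations decorrelate over a whole range of polynomial time scales. The variance is exactly what mean-field theory neglects, so we also obtain the error of that approximation.

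The starting point is an idea of Birkner, Boenkost, Dahmer and Pokalyuk \cite{BBDP23}. They express a fixation probability through the stationary number of lines in a branching and coalescing ancestral process. They then locate this number, without computing its distribution, by applying the generator to test functions that balance branching against coalescence; see also \cite{GZ08}. Their process is one-dimensional. Ours is partition-valued, and our test functions have to capture the fluctuations around the point of balance as well.

\subsection{Population model and main result}

All intervals are of the form $[x,y)$. We consider partitions of an interval into finitely many \emph{blocks}, each a finite union of intervals. The maximal intervals within a block are its \emph{segments}. A block is the set of loci carried by one ancestor.

\begin{defi}[Partitioning process]
The partitioning process has the following transitions. Each unordered pair of blocks merges at rate $1$. Each block $b$ splits into $b\cap(-\infty,z)$ and $b\cap[z,\infty)$ at rate $dz$, for $\inf b<z<\sup b$.
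\end{defi}

By \cite[Theorems 1.1 and 1.2]{LMS21} this process is well defined and has a unique stationary distribution. The rates show that its restriction to a subinterval is again a partitioning process, also with respect to the filtration of the full process. The stationary distributions are therefore consistent and shift invariant.

Let $(\Pi_t)_{t\in\R}$ be the stationary process on $[0,R)$, and let $B_t(J)$ be the number of blocks of $\Pi_t$ that meet the interval $J$. We omit $t$ when only one time is involved, and write
\[
B(r)=B([0,r)),\qquad m(r)=\E[B(r)],\qquad V(r)=\operatorname{Var}B(r).
\]
Thus $B(R)$ is the number of ancestors of the chromosome. For $x>0$ let $W(x)>0$ be the solution of $We^W=x$.

\begin{thm}\label{thm:main}
There is a constant $a\in(0,\infty)$ such that, as $R\to\infty$,
\begin{equation}\label{eq:main}
V(R)\sim\frac{R}{3\log R},\qquad m(R)=\frac{R}{W(aR)}-\frac{1+o(1)}{3\log R},
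\end{equation}
and
\[
\sqrt{\frac{3\log R}{R}}\left(B(R)-\frac{R}{W(aR)}\right)\longrightarrow\mathcal N(0,1)\quad\text{in distribution.}
\]
\end{thm}

The second result treats several stretches of the chromosome and several times jointly. Put $D_t(J)=B_t(J)-m(|J|)$ and $D(r)=D([0,r))$.

\begin{thm}\label{thm:field}
Fix nonempty intervals $U_1,\dots,U_n\subset[0,1)$. Let $t_1,\dots,t_n\in[0,1]$ depend on $R$ in such a way that the limits
\[
v_{ij}=\lim_{R\to\infty}\min\Big\{1,\frac{\log(1/|t_i-t_j|)}{\log R}\Big\}
\]
exist, where $\log(1/0)=\infty$. Then $\sqrt{3\log R/R}\,\big(D_{t_i}(RU_i)\big)_{i\le n}$ converges in distribution, and with its second moments, to a centred Gaussian vector with covariances $|U_i\cap U_j|\,v_{ij}^3$.
\end{thm}

The argument is outlined in Section~\ref{sec:sketch} and carried out in Section~\ref{sec:proof}.

\begin{rem}
\begin{itemize}
\item Variance and mean have the same ratio $1/3$ for the number of blocks of Kingman's coalescent at small times \cite{G84}. Informally, the logarithm of the length of the chromosome plays the role of time.
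\item The constant $a$ arises as a limit, and we do not evaluate it. It is the only unknown in \eqref{eq:main}.
\end{itemize}
\end{rem}

\subsection{Scales of length and time}

Time is measured so that two lineages coalesce at rate $1$, and length so that two loci at distance $d$ are separated at rate $d$. In particular $R$ is proportional to the product of population size and map length, and it is of the order $10^4$ for a human chromosome \cite{WH97}. Two loci form a two-state Markov chain, so in equilibrium
\begin{equation}\label{eq:pair}
\PP(x\text{ and }y\text{ lie in the same block})=\frac1{1+|x-y|}.
\end{equation}
A link across the distance $d$ lasts for a time of order $1/d$. A lag $R^{-v}$ thus renews the links longer than $R^v$ and preserves the shorter ones. Theorem~\ref{thm:field} says that the latter account for the fraction $v^3$ of the variance.

\subsection{Duality}

Give each chromosome in a Moran population with recombination its own colour. Eventually all individuals carry the same mosaic of colours. The partitioning process is the ancestral dual of this model in the diffusion limit \cite{EPB16}, and its stationary distribution describes the fixed mosaic \cite{LMS21}. Hence $B(R)$ is also the number of founders whose material becomes fixed somewhere on the chromosome. We work only with the ancestral process.

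\subsection{Some related work}

\paragraph{Simulations and mean-field theory.}
Wiuf and Hein \cite{WH97} fitted the mean by a multiple of $R/\log(1+R)$, with a factor of about $1.3$. Since $W(aR)=\log R-\log\log R+O(1)$, formula \eqref{eq:main} contains a slowly decaying excess over $R/\log R$, which is consistent with such a fit. The first-order behaviour $m(R)\sim R/\log R$ is only an auxiliary step for us, and we include its short proof. We claim no novelty for the moment identity \eqref{eq:balance} below or for closing it by dropping the variance; this mean-field approach is that of \cite{DJ99}.

\paragraph{Rigorous results.}
In \cite{LMS21} it is shown that the length of the block containing $0$, divided by $\log R$, is asymptotically exponential, and the geometry of that block is described. The stationary law of a fixed number of distant loci is approximated there by grading partitions according to their order. We borrow this grading in Lemma~\ref{lem:blocks}. Mixing of the genealogical trees along the genome is studied in \cite{DPP15}. These results concern one block or finitely many loci, and do not control the fluctuations of $B(R)$.

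\subsection{Sketch of the proof of Theorem \ref{thm:main}}\label{sec:sketch}

Let $L$ be the generator. As in \cite{BBDP23}, we use that $\E[Lg]=0$ in equilibrium. For $g=B(r)$ this equates the mean rates of splitting and of merging:
\begin{equation}\label{eq:balance}
2\int_0^r m(x)\,dx-r\,m(r)=\tfrac12\big(m(r)^2-m(r)+V(r)\big).
\end{equation}
Once $V$ is known, \eqref{eq:balance} can be solved for $m$.

To find $V$, we linearise the drift of the family $(D(J))_J$ and transport the test function $D(R)$ with the linearised equation, as is customary for equilibrium fluctuations \cite{HS78}. After time $s=R^{-w}$ the result is a weighted sum of the $D(J)$ over pieces $J$ of length about $1/s$. The weights are close to $w^2$, and the unweighted sum has quadratic variation at rate $R/(s\,w^2\log^2R)$. Since $|ds|=s\log R\,|dw|$, this suggests the variance
\[
\frac{R}{\log R}\int_0^1\frac{(w^2)^2}{w^2}\,dw=\frac{R}{3\log R}.
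\]

The main difficulty is the error of linearisation, which is a sum of terms $D(J)^2-V(|J|)$. It is too large unless there is cancellation between different pieces. We obtain the cancellation from the fact that a block meets only a polylogarithmic number of unit intervals. A single transition therefore affects few pieces, and functions of disjoint pieces satisfy nearly the same moment inequality as independent variables (Lemma~\ref{lem:MZ}). This is similar in spirit to the bounds for read-$k$ families in \cite{GLSS15}.

\subsection{Extensions}

Theorem~\ref{thm:field} concerns finite-dimensional distributions, and we do not address tightness. We also leave open the case of skewed offspring distributions \cite{BBE13}. There a single merger can involve many blocks, and the proof of Lemma~\ref{lem:MZ} does not apply.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:field}}\label{sec:proof}

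Throughout, $R\ge16$ and $\|\cdot\|_p$ is the $L^p$ norm in equilibrium, with $p\ge2$ unless stated otherwise. Constants implied by $\lesssim$ may depend on $p$, but not on lengths, times or positions. Both theorems rest on the following martingale approximation.

\begin{prop}\label{prop}
In the setting of Theorem~\ref{thm:field} there are square integrable martingales $(M^i_u)_{-R\le u\le1}$, starting from $0$, such that as $R\to\infty$
\begin{align}
\E\big[(D_{t_i}(RU_i)-M^i_1)^2\big]&=o(R/\log R),\label{eq:P1}\\
\frac{3\log R}{R}\langle M^i,M^j\rangle_1&\longrightarrow|U_i\cap U_j|\,v_{ij}^3\quad\text{in }L^1,\label{eq:P2}\\
\E\sum_u|\Delta M^i_u|^3&\le R^{1+o(1)}.\label{eq:P3}
\end{align}
\end{prop}

We prove the proposition at the end of Section~\ref{sec:prep}, and first deduce the theorems from it.

\begin{proof}[Proof of Theorem \ref{thm:field}]
We use the martingale central limit theorem \cite[Section VIII.3]{JS03} in the following form. Suppose that a sequence of square integrable martingales starts from $0$, that their terminal predictable variations converge in probability to a constant $\sigma^2$, and that the expected sums of the absolute third powers of their jumps tend to $0$. Then the terminal values converge in distribution to $\mathcal N(0,\sigma^2)$. By \eqref{eq:P2} and \eqref{eq:P3} this applies to every linear combination of the $\sqrt{3\log R/R}\,M^i$. Second moments converge by \eqref{eq:P2}. Now use \eqref{eq:P1}.
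\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem~\ref{thm:field} with $n=1$ and $U_1=[0,1)$ gives the asymptotics of $V$ and the central limit theorem with centring $m(R)$. It remains to find $m$. We use \eqref{eq:balance} and $m(r)\sim r/\log r$, which are proved in Lemmas~\ref{lem:first} and~\ref{lem:apriori}. Put
\[
f=\frac mr,\qquad y=\frac2{r^2}\int_0^rm(x)\,dx,\qquad \eta=\frac{V-m}{2r^2}\sim-\frac1{3r\log r}.
\]
Then \eqref{eq:balance} gives $y=f+f^2/2+\eta$ and, for almost every $r$, $ry'=-f^2-2\eta$. Define $\tilde f>0$ by $\tilde f+\tilde f^2/2=y$. We have $\tilde f-f\sim\eta$, and hence
\[
(1+\tilde f)\,r\tilde f'=-\tilde f^2-(2+o(1))\eta .
\]
The locally absolutely continuous function $\Psi=1/\tilde f+\log(1/\tilde f)-\log r$ therefore satisfies
\[
\Psi'=(2+o(1))\frac{\eta}{r\tilde f^2}\sim-\frac{2\log r}{3r^2}.
\]
So $\Psi$ has a finite limit, which we call $\log a$, and $\Psi(r)-\log a\sim2\log r/(3r)$. Comparing with $W(ar)+\log W(ar)=\log r+\log a$, we get $1/\tilde f-W(ar)\sim2\log r/(3r)$. Thus
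\[
m=r\tilde f-(1+o(1))\,r\eta=\frac r{W(ar)}-\frac{2+o(1)}{3\log r}+\frac{1+o(1)}{3\log r}.\qedhere
\]
\end{proof}

\subsection{Bounds on the generator}

For a function $\varphi$ of intervals put
\[
\A\varphi([x,y))=\int_x^y\big(\varphi([x,z))+\varphi([z,y))-\varphi([x,y))\big)\,dz .
\]
Let $S(J)=\A B(J)$, with $S(\emptyset)=0$. Let $X(J,J')$ be the number of blocks that meet both $J$ and $J'$.

\begin{lem}\label{lem:gen}
We have $LB(J)=S(J)-\binom{B(J)}2$ and $0\le S(J)\le|J|B(J)$. A transition that changes both $B(J)$ and $B(J')$ changes them by the same amount $\pm1$, and such transitions occur at total rate
\[
\gamma(J,J')=S(J\cap J')+\binom{X(J,J')}2 .
\]
\end{lem}

\begin{proof}
A merger lowers $B(J)$ by one exactly when both blocks meet $J$. A split of $b$ at $z$ raises $B([x,y))$ by one exactly when $x<z<y$ and $b$ meets both $[x,z)$ and $[z,y)$. The number of such blocks is the integrand of $\A B$. The condition on the split holds for both $J$ and $J'$ exactly when it holds for $J\cap J'$.
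\end{proof}

Put $h(r)=(r+3)/\log(r+3)$, an increasing function on $[0,\infty)$.

\begin{lem}\label{lem:first}
For $r>0$ and integers $k\ge1$ we have $\|B(r)\|_k\le1+2r+k$. Moreover, \eqref{eq:balance} holds and $h(r)\lesssim m(r)\lesssim h(r)$.
\end{lem}

\begin{proof}
In equilibrium the fluxes of $B=B(r)$ between $n$ and $n+1$ agree, so
\[
\binom{n+1}2\PP(B=n+1)=\E[S([0,r));B=n]\le rn\,\PP(B=n).
\]
By comparison of likelihood ratios, $B-1$ is stochastically dominated by a Poisson variable with mean $2r$. This gives the moment bound. The total jump rate is at most $RB(R)+B(R)^2$. Hence Dynkin's formula and the identity $\E[Lg]=0$ hold whenever $|g|$ is bounded by a polynomial in $B(R)$, as all our test functions are. Taking $g=B(r)$ gives \eqref{eq:balance}.

For the blocks $b$ of the restriction to $[0,r)$ we have $r^2\le B\sum_b|b|^2$, and $\E\sum_b|b|^2\le2r\log(1+r)$ by \eqref{eq:pair}. The Cauchy--Schwarz inequality gives $m(r)\ge r/(2\log(1+r))$. Together with $m\ge1$ this is the lower bound.

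For the upper bound let $y=2r^{-2}\int_0^rm$. By \eqref{eq:balance},
\begin{equation}\label{eq:y}
y=\frac mr+\frac{\E[B(B-1)]}{2r^2},\qquad ry'=-\frac{\E[B(B-1)]}{r^2}.
\end{equation}
As $m$ is nondecreasing, $m\le ry\le2m$. For large $r$ we have $m\ge2$, so $\E[B(B-1)]\ge m^2/2\ge r^2y^2/8$. Hence $(1/y)'\ge1/(8r)$, and $m\le ry\lesssim r/\log r$.
\end{proof}

Call the nonempty sets $[i,i+1)\cap[0,R)$, $i\in\mathbb Z$, \emph{cells}. Let $n(b)$ be the number of cells that the block $b$ meets. Let $n^*(J)$ be the maximum of $n(b)$ over the blocks meeting $J$, and put $n^*=n^*([0,R))$.

\begin{lem}\label{lem:blocks}
There is an absolute constant $C$ such that $\|n^*(c)\|_q\le Cq^4\log R$ for every cell $c$ and every integer $q\ge1$. In particular $\|n^*\|_p\lesssim\log^5R$.
\end{lem}

\begin{proof}
Let $k=q+1$ and fix cells $c_1<\dots<c_k$. Let $d_1\le\dots\le d_{k-1}$ be the lengths of the gaps between consecutive ones, in increasing order; they may be zero. Consider the tuples $(b_1,\dots,b_k)$ of blocks such that $b_i$ meets $c_i$ for every $i$. A tuple has \emph{order} $j$ if it contains exactly $k-j$ distinct blocks. Let $Z_j$ be the number of tuples of order at least $j$, so that $Z_k=0$. We claim that for $1\le j<k$
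\begin{equation}\label{eq:LZ}
LZ_j\le k^2(Z_{j-1}-Z_j)-d_j(Z_j-Z_{j+1})+kZ_j .
\end{equation}

Suppose that $b$ and $b'$ merge. In a tuple after the merger, replace an entry $b\cup b'$ in position $i$ by $b$ if $b$ meets $c_i$, and by $b'$ otherwise. This map is injective. It lowers the order by one if both $b$ and $b'$ are used, and otherwise preserves it. So $Z_j$ grows by at most the number of tuples of order $j-1$ that contain both $b$ and $b'$. Summing over pairs gives the first term.

Suppose that $b$ splits at $z$. Every new tuple descends from a unique old one, and its order is not larger. An old tuple has exactly one descendant, unless $z\in c_i$ and $b_i=b$ for some $i$, in which case it has at most two. This gives the third term. Finally, in a tuple of order $j$ at least $j$ of the gaps lie between two positions that hold the same block. A split of that block in such a gap lowers the order to $j-1$. These gaps have total length at least $d_j$, which gives the second term.

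With $z_j=\E[Z_j]$, taking expectations in \eqref{eq:LZ} yields $d_j(z_j-z_{j+1})\le k^2z_{j-1}$. By downward induction on $j$, whenever $d_j\ge4k^2$ we have $z_{j+1}\le z_j/2$ and $z_j\le2k^2z_{j-1}/d_j$. In any case $z_j\le z_{j-1}$. H\"older's inequality and Lemma~\ref{lem:first} give $z_0\le(k+3)^k$, so
\[
z_{k-1}\le(k+3)^k\prod_{j=1}^{k-1}\min\{1,4k^2/d_j\}.
\]
Here $Z_{k-1}$ is the number of blocks that meet all $k$ cells. A set of $k$ cells containing $c$ is determined by the rank of $c$ and the sequence of gaps, which are integers in $[0,R]$. Summing over these sets,
\[
\E\sum_{b\text{ meets }c}\binom{n(b)-1}{q}\le k(k+3)^k\,(Ck^2\log R)^q .
\]
The first claim follows from $n-1\le q+q\binom{n-1}q^{1/q}$. For the second, sum over the cells and take $q=\lceil p+\log R\rceil$.
\end{proof}

The next lemma is our substitute for independence. Put
\[
\chi(\ell)=(\log R)^{1/2}\log^2(\ell\log R).
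\]

\begin{lem}\label{lem:MZ}
Let $1\le\ell\le4R$. Let $J_1,J_2,\dots$ be disjoint intervals, each a union of at most $\ell$ cells, and let $f_k$ be a centred function of the restriction of $\Pi$ to $J_k$. Then
\[
\Big\|\sum_kf_k\Big\|_p\lesssim\chi(\ell)\Big(\sum_k\big(\|f_k\|_p^2+\ell^{-2}\|f_k\|_{2p}^2\big)\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
By truncation we may assume that the $f_k$ are bounded. Let $(P_t)$ be the semigroup and $T=(4p+3)\log R$. Lemma~\ref{lem:coupling} gives $\|P_Tf_k\|_p\lesssim R^{-2}\|f_k\|_{2p}$. There are at most $R+1$ indices, so $\|\sum_kP_Tf_k\|_p$ satisfies the claimed bound. It remains to estimate $Y_T=\sum_kY^k_T$, where
\[
Y^k_t=P_{T-t}f_k(\Pi_t)-P_Tf_k(\Pi_0),\qquad0\le t\le T.
\]

By the backward equation, these martingales have paths of finite variation. By consistency, $Y^k$ jumps only when the restriction to $J_k$ changes. A split changes at most one of the restrictions, and a merger involving $b$ changes at most $n(b)$ of them. Let $K_k\ge1$ be the largest number of restrictions changed by a transition in $[0,T]$ that changes the $k$th one, with $K_k=1$ if there is no such transition. The Cauchy--Schwarz inequality, applied to each jump, gives
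\begin{equation}\label{eq:readk}
[Y]_T\le\sum_kK_k\,[Y^k]_T .
\end{equation}

Let $q=\lceil2p\log(\ell\log R)\rceil$. Bounding the maximum by a sum over mergers, and using Lemmas~\ref{lem:first} and~\ref{lem:blocks},
\[
\E[K_k^q]\le1+T\,\E\big[B(J_k)^2n^*(J_k)^q\big]\le1+CT\ell^{5/2}(Cq^4\log R)^q.
\]
Hence $e\|K_k\|_q\le\lambda$ for some $\lambda\lesssim\chi(\ell)^2$. Markov's inequality then gives
\[
\|K_k\mathbf 1_{\{K_k>\lambda\}}\|_p\le\lambda e^{-q/p}\le\lambda\ell^{-2}.
\]
By the inequalities of H\"older, Burkholder--Davis--Gundy and Doob,
\[
\big\|K_k[Y^k]_T\big\|_{p/2}\le\lambda\big\|[Y^k]_T\big\|_{p/2}+\lambda\ell^{-2}\big\|[Y^k]_T\big\|_p\lesssim\lambda\big(\|f_k\|_p^2+\ell^{-2}\|f_k\|_{2p}^2\big).
\]
Sum over $k$, and use \eqref{eq:readk} together with $\|Y_T\|_p^2\lesssim\|[Y]_T\|_{p/2}$.
\end{proof}

\begin{lem}\label{lem:gamma}
For all $r>0$ we have $\|B(r)\|_p\lesssim h(r)$ and
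\begin{equation}\label{eq:square}
\|D(r)^2\|_p\lesssim h(r)\|D(r)\|_p+(1+r)^{8/5}.
\end{equation}
If $J$ and $J'$ are at distance $d\ge0$ and $Q=h(|J|)h(|J'|)$, then
\begin{equation}\label{eq:gamma}
\E[\gamma(J,J')]\lesssim Q\min\{1,\sqrt Q/d\}^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
For the first two claims we may assume $r\ge16$. Cut $[0,r)$ into intervals $J_k$ of length $\lceil\sqrt r\rceil$, the last possibly shorter. Then $B(r)\le\sum_kB(J_k)$. By Lemma~\ref{lem:first}, the mean of this sum and $m(r)$ are both at most $C_0h(r)$ for some constant $C_0$. By Lemma~\ref{lem:MZ} with $R=r$, the variable $Z=(B(r)-C_0h(r))^+$ satisfies $\|Z\|_p\lesssim r^{4/5}$ for every $p$. This proves the first claim. Also $|D(r)|\le C_0h(r)+Z$, so $D(r)^2\le2C_0h(r)|D(r)|+4Z^2$. This proves \eqref{eq:square}.

Put $H=B(J)B(J')$, so that $\|H\|_2\lesssim Q$. We have $X=X(J,J')\le\sqrt H$ and $\E[S(J\cap J')]=\E\binom{B(J\cap J')}2\le\E[H]$. Hence $\E[\gamma(J,J')]\lesssim Q$.

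Now let $d>0$. A split never raises $X$, splits between $J$ and $J'$ lower it at rate $dX$, and mergers raise it by one at rate at most $H$. Therefore
\[
LX\le H-dX,\qquad L\binom X2\le XH-dX(X-1).
\]
With $\xi=\|H\|_2/d$ we obtain $\E[X]\le\xi$ and $\E[X(X-1)]\le\xi\|X\|_2$. Thus $\|X\|_2\le\xi+\sqrt\xi$ and $\E[X(X-1)]\le\xi^2+\xi^{3/2}$. Since $Q\ge1$, this proves \eqref{eq:gamma} for $d\ge\sqrt Q$.
\end{proof}

\subsection{Preparations for and proof of Proposition \ref{prop}}\label{sec:prep}

Put $\kappa(J)=m(|J|)-\frac12\ge\frac12$. Lemma~\ref{lem:gen} and \eqref{eq:balance} give
\begin{equation}\label{eq:LD}
LD(J)=\A D(J)-\kappa(J)D(J)-\tfrac12\big(D(J)^2-V(|J|)\big).
\end{equation}

Our test functions come from an auxiliary fragmentation, independent of $\Pi$. Fix an interval $I\subset[0,R)$. Let cuts fall on $\R$ as a Poisson process with rate one per unit of length and time. At time $s$ they divide $I$ into \emph{pieces}. Give a piece $J$ the \emph{weight} $\exp(-\int_0^s\kappa(J_u)\,du)$, where $J_u\supset J$ is the piece at time $u$. Let $\nu_s$ be the mean counting measure of the pieces at time $s$, and let $\mu_s$ be the mean measure when the pieces are counted with their weights. Then
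\[
\mu_0=\delta_I,\qquad\mu_s\le e^{-s/2}\nu_s,\qquad\frac d{ds}\mu_s(\varphi)=\mu_s(\A\varphi-\kappa\varphi)\quad\text{for bounded }\varphi.
\]
Define functions of the partition by
\[
G_s=\int D(J)\,\mu_s(dJ),\qquad N_s=\frac12\int\big(D(J)^2-V(|J|)\big)\,\mu_s(dJ).
\]
By \eqref{eq:LD} we have $LG_s=\partial_sG_s-N_s$. For $t\in[0,1]$, Dynkin's formula shows that
\begin{equation}\label{eq:M}
M_u=G_{t-u}(\Pi_u)-G_{t+R}(\Pi_{-R})+\int_{-R}^uN_{t-u'}(\Pi_{u'})\,du',\qquad-R\le u\le t,
\end{equation}
is a martingale. We keep it constant after time $t$. Since $G_0=D(I)$ and $\mu_s$ has mass at most $e^{-s/2}(1+sR)$,
\begin{equation}\label{eq:error}
\|D_t(I)-M_1\|_p\lesssim1+\int_0^\infty\|N_s\|_p\,ds .
\end{equation}
For measures $\mu,\mu'$ on intervals put $\Gamma(\mu,\mu')=\iint\gamma(J,J')\,\mu(dJ)\mu'(dJ')$. By Lemma~\ref{lem:gen} this form is positive semidefinite, and it is monotone on nonnegative measures. If $M'$ and $\mu'_s$ belong to an interval $I'$ and a time $t+\tau\in[t,1]$, then
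\begin{equation}\label{eq:bracket}
\langle M,M'\rangle_1=\int_0^{t+R}\Gamma(\mu_s,\mu'_{s+\tau})(\Pi_{t-s})\,ds .
\end{equation}

\begin{lem}\label{lem:mart}
We have $\|M_1\|_p\le R^{1/2+o(1)}$ and $\E\sum_u|\Delta M_u|^p\le R^{1+o(1)}$.
\end{lem}

\begin{proof}
On average at most $1+s$ pieces meet a given cell. A transition involving the block $b$ thus changes $G_s$ by at most $e^{-s/2}(1+s)n(b)\le2n^*$. The same bound holds with $\mu_s$ replaced by any $0\le\mu\le\mu_s$. Bounding one factor of each squared jump in this way, we get
\begin{equation}\label{eq:crude}
\Gamma(\mu,\mu)\le2n^*\int\gamma(J,J)\,\mu(dJ),\qquad
\|\Gamma(\mu,\mu)\|_p\lesssim\log^5R\int(1+|J|)^2\,\mu(dJ).
\end{equation}
The mass of $\nu_s$ is at most $1+sR$, and $\int|J|^2\nu_s(dJ)=\iint_{I^2}e^{-s|z-z'|}dz\,dz'\le R\min\{R,2/s\}$. Hence $\int_0^\infty\|\Gamma(\mu_s,\mu_s)\|_p\,ds\lesssim R\log^6R$ for every $p$. This bounds $\|\langle M\rangle_1\|_p$. It also gives the second claim, since
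\[
\E\sum_u|\Delta M_u|^p\le\int_0^\infty\E\big[(2n^*)^{p-2}\Gamma(\mu_s,\mu_s)\big]\,ds.
\]
The first claim follows from the Burkholder--Rosenthal inequality $\E|M_1|^p\lesssim\E\langle M\rangle_1^{p/2}+\E\sum_u|\Delta M_u|^p$, see \cite{LLP80}.
\end{proof}

To estimate $N_s$ we sort the pieces by size and position. Let $\ell$ run through the powers of two with $1\le\ell<2R$. Let $\J_{\ell,k}$ be the set of intervals $J\subset I$ with left endpoint in $[k\ell,(k+1)\ell)$ and $\ell/2<|J|\le\ell$; for $\ell=1$ we only require $|J|\le1$. On average there are at most $1+s\ell$ left endpoints in this range. For $\ell\ge2$ each must be followed by an uncut stretch of length $\ell/2$, and for $\ell=1$ the weights are at most $e^{-s/2}$. So for all $\ell$
\begin{equation}\label{eq:class}
\mu_s(\J_{\ell,k})\le(1+s\ell)e^{-s\ell/2}.
\end{equation}
Let $N_s^{\ell,k}$ be the contribution of $\J_{\ell,k}$ to $N_s$. It is a centred function of the restriction to $[k\ell,(k+2)\ell)\cap[0,R)$, and
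\begin{equation}\label{eq:Nlk}
\|N_s^{\ell,k}\|_p\le\rho_p(\ell)\,\mu_s(\J_{\ell,k}),\qquad\text{where }\rho_p(\ell)=\sup_{r\le\ell\wedge R}\|D(r)^2\|_p .
\end{equation}
Lemma~\ref{lem:MZ} applies to the sums over even $k$ and over odd $k$.

\begin{lem}\label{lem:apriori}
For every $p$ we have $\|D(r)\|_p\lesssim(1+r)^{7/10}$. Moreover $m(r)\sim r/\log r$ as $r\to\infty$.
\end{lem}

\begin{proof}
Take $I=[0,R)$ and put $\chi=(\log R)^{5/2}$, so that $\chi(2\ell)\lesssim\chi$. For each $\ell$ we bound $\|\sum_kN_s^{\ell,k}\|_p$ by the better of the triangle inequality and Lemma~\ref{lem:MZ}. There are $O(R/\ell)$ terms, $\rho_{2p}(\ell)\lesssim\ell^2$, and the right side of \eqref{eq:class} has integral $6/\ell$. With \eqref{eq:error} and Lemma~\ref{lem:mart} we obtain
\begin{equation}\label{eq:rec}
\|D(R)\|_p\lesssim R^{3/5}+\sum_\ell\frac R{\ell^2}\min\big\{1,\chi\sqrt{\ell/R}\big\}\rho_p(\ell).
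\end{equation}

Let $\theta(R)=\sup_{r\le R}(1+r)^{-5/6}\|D(r)\|_p$, which is finite. By \eqref{eq:square},
\[
\rho_p(\ell)\lesssim\theta(R)\frac{\ell^{11/6}}{\log(\ell+3)}+\ell^{8/5}.
\]
The second term contributes $O(\chi R^{3/5})$ to \eqref{eq:rec}. The first contributes at most a constant times
\[
\theta(R)R^{5/6}\sum_\ell\frac{(R/\ell)^{1/6}\min\{1,\chi\sqrt{\ell/R}\}}{\log(\ell+3)}
\lesssim\theta(R)R^{5/6}\Big(\frac{\chi^{1/3}}{\log R}+\chi R^{-1/6}\Big),
\]
where we summed over $\ell\ge\sqrt R$ and $\ell<\sqrt R$ separately. The last bracket tends to zero. Hence $\|D(R)\|_p\le(C+\theta(R)/2)R^{5/6}$ for all $R$ beyond some $R_0$. As $\theta$ is nondecreasing, $\theta(R)\le\max\{\theta(R_0),C+\theta(R)/2\}$, and so $\theta$ is bounded.

This holds for every $p$, so $\rho_p(\ell)\lesssim\ell^{5/3}$. Inserting this into \eqref{eq:rec} gives $\|D(R)\|_p\lesssim\chi R^{2/3}\lesssim R^{7/10}$.

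In particular $\E[B(r)(B(r)-1)]\sim m(r)^2$. Now \eqref{eq:y} and Lemma~\ref{lem:first} give $y\sim m/r$ and $r(1/y)'\to1$. Thus $m(r)\sim r/\log r$.
\end{proof}

So far we have only used that the weights are at most $e^{-s/2}$. The sharp result requires their actual size. Call a piece \emph{inner} if its distance from both endpoints of $I$ is at least $\sqrt R$, and put $\lambda_s=\log(2+1/s)+\log\log R$.

\begin{lem}\label{lem:weights}
\begin{itemize}
\item[(a)] On the set of inner pieces, $\mu_s\lesssim e^{-s/2}(\lambda_s/\log R)^{3/2}\,\nu_s$.
\item[(b)] Fix $\eps>0$ and $w\in(0,1)$, and let $s=R^{-w+o(1)}$. The weight at time $s$ of the piece containing $z$ converges to $w^2$ in probability, uniformly over the points $z\in I$ at distance at least $\eps R$ from the endpoints of $I$.
\end{itemize}
\end{lem}

We defer the proof, which involves only the Poisson cuts and the function $m$, to the appendix.

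\begin{lem}\label{lem:nonlinear}
We have $\int_0^\infty\|N_s\|_2\,ds\lesssim\sqrt R\,(\log\log R)^{7/2}/\log R$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:apriori}, $\rho_4(\ell)\lesssim\ell^{7/5}$. So \eqref{eq:Nlk} and Lemma~\ref{lem:MZ} give
\[
\|N_s\|_2\lesssim\sum_\ell\chi(\ell)\,\ell^{7/5}\Big(\sum_k\mu_s(\J_{\ell,k})^2\Big)^{1/2}.
\]
If $\J_{\ell,k}$ consists of inner pieces, Lemma~\ref{lem:weights}(a) improves \eqref{eq:class} by a factor $C(\lambda_s/\log R)^{3/2}$. After integration over $s$, these classes contribute at most a constant times
\[
\sum_\ell\chi(\ell)\,\ell^{7/5}\sqrt{\frac R\ell}\;\frac1\ell\Big(\frac{\log(\ell\log R)}{\log R}\Big)^{3/2}
=\frac{\sqrt R}{\log R}\sum_\ell\ell^{-1/10}\log^{7/2}(\ell\log R).
\]
This is of the claimed order. For each $\ell$ there are $O(1+\sqrt R/\ell)$ other nonempty classes. By \eqref{eq:class} they contribute at most a constant times $\sum_\ell\chi(\ell)\ell^{2/5}(1+\sqrt R/\ell)^{1/2}\le R^{2/5+o(1)}$.
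\end{proof}

\begin{lem}\label{lem:bracket}
Let $I=RU$ and $I'=RU'$ for fixed intervals $U,U'\subset[0,1)$. Suppose that the lag $\tau$ in \eqref{eq:bracket} satisfies $\min\{1,\log(1/\tau)/\log R\}\to v$. Then
\[
\frac{\log R}R\langle M,M'\rangle_1\longrightarrow|U\cap U'|\,\frac{v^3}3\quad\text{in }L^1.
\]
\end{lem}

\begin{proof}
We begin with an upper bound. Under $\nu_s$, left endpoints have intensity $\delta_{\inf I}+s\,dx$. Given the left endpoint, the length is stochastically at most $E_s\wedge R$, where $E_s$ is exponential with rate $s$. The right side of \eqref{eq:gamma} increases when $J$ or $J'$ is enlarged. Its integral over the left endpoint of $J'$ against the intensity above is at most $CQ(1+s(|J|+|J'|+\sqrt Q))$. Using $h(r)\le h(R\wedge s^{-1})(1+sr)$ for $r\le R$, we obtain
\begin{equation}\label{eq:nunu}
\E[\Gamma(\nu_s,\nu_s)]\lesssim(1+sR)(1+s)\,h(R\wedge s^{-1})^2 .
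\end{equation}
Put $\mathcal E(s)=\E[\Gamma(\mu_s,\mu_s)]$ and $\mathcal E'(s)=\E[\Gamma(\mu'_s,\mu'_s)]$. The estimates below hold for both. From \eqref{eq:nunu},
\begin{equation}\label{eq:es}
\mathcal E(s)\lesssim\frac{R^2}{\log^2R}\quad\text{for }s\le\frac1R,\qquad
\mathcal E(s)\lesssim\frac R{s\log^2(1/s)}\quad\text{for }\frac1R\le s\le\frac12 .
\end{equation}
By the Cauchy--Schwarz inequality, the expected contribution of a set $F$ of values of $s$ to \eqref{eq:bracket} is at most
\begin{equation}\label{eq:CS}
\Big(\int_F\mathcal E(s)\,ds\Big)^{1/2}\Big(\int_F\mathcal E'(s+\tau)\,ds\Big)^{1/2}.
\end{equation}
Fix $\delta\in(0,1/10]$. We distinguish three ranges of $s$.

\smallskip\noindent
\textbf{Case (i)}: $s\ge R^{-\delta}$. Split $\mu_s$ into its inner part and the rest. By Lemma~\ref{lem:weights}(a) and \eqref{eq:nunu}, with the substitution $s=e^{-x}$ for $s\le1$, the inner part contributes to $\int\mathcal E(s)\,ds$ at most a constant times
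\[
\frac R{\log^3R}\Big((\log\log R)^3+\int_0^{\delta\log R}\frac{(x+\log\log R)^3}{(1+x)^2}\,dx\Big).
\]
The other pieces meet one of two zones of length $\sqrt R$ at the ends of $I$. At most two of them are not contained in a zone, and those contain a prescribed point. So the $\nu_s$-integral of $(1+|J|)^2$ over the other pieces is at most $C(1+s\sqrt R+\sqrt R/s+s^{-2})$. By \eqref{eq:crude} they contribute $O(\sqrt R\log^6R)$. Altogether
\begin{equation}\label{eq:small}
\int_{R^{-\delta}}^\infty\mathcal E(s)\,ds\le(C\delta^2+o(1))\frac R{\log R},
\end{equation}
with $C$ independent of $\delta$. Taking $\delta=1/10$ and using \eqref{eq:es}, we also see that $\int_0^\infty\mathcal E(s)\,ds\lesssim R/\log R$.

If $v=0$, then eventually $\tau\ge R^{-\delta}$, and the lemma follows from \eqref{eq:CS} and \eqref{eq:small} for $\mathcal E'$. From now on let $v>0$ and $\delta<v/3$.

\smallskip\noindent
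\textbf{Case (ii)}: $s\le R^{-v+\delta}$. For large $R$ we have $s+\tau\le2R^{-v+\delta}$, and also $s+\tau\ge R^{-v-\delta}$ if $v<1$. By \eqref{eq:es}, the integral of $\mathcal E'(s+\tau)$ over this range is at most $(C\delta v^{-2}+o(1))R/\log R$.

\smallskip\noindent
\textbf{Case (iii)}: $s=R^{-w}$ with fixed $w\in[\delta,v-\delta]$. Then $s'=s+\tau\sim s$. Put $\varrho=1/(s\log(1/s))$, so that $\varrho\sim h(1/s)$. Consider intervals $J,J'$ of lengths $\alpha/s,\alpha'/s$ whose left endpoints differ by $\beta/s$, and put
\[
\Delta(\alpha,\alpha',\beta)=\E\big|\varrho^{-2}\gamma(J,J')-(s|J\cap J'|)^2\big|.
\]
By \eqref{eq:gamma},
\begin{equation}\label{eq:dom}
\Delta(\alpha,\alpha',\beta)\lesssim(1+\alpha+\alpha')^4(1+|\beta|)^{-3/2}.
\end{equation}

We claim that $\Delta\to0$ almost everywhere. If $J$ and $J'$ are at positive distance, this follows from \eqref{eq:gamma}, since $\sqrt Q/d\to0$. Suppose that they overlap. By Lemma~\ref{lem:apriori}, $B(\alpha/s)/\varrho\to\alpha$ in $L^2$ for every $\alpha>0$. Since $X(J,J')=B(J)+B(J')-B(J\cup J')$, we get
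\[
\varrho^{-2}\binom{X(J,J')}2\longrightarrow\tfrac12(s|J\cap J'|)^2\quad\text{in }L^1,
\]
where the right side does not depend on $R$. The variable $\varrho^{-2}S(J\cap J')$ has the same limit. Indeed, $S(J\cap J')$ has mean $\E\binom{B(J\cap J')}2$, and its centred version $\A D(J\cap J')$ has $L^2$ norm $O(s^{-17/10})=o(\varrho^2)$. This proves the claim.

Apart from the first and the last piece, $\nu_s$ has density at most $s^2e^{-s|J|}$ in the variables left endpoint and length. The same holds for $\nu'_{s'}$ up to a factor $4$. By \eqref{eq:dom} and dominated convergence, pairs of such pieces contribute $o(sR)$ to $\iint\Delta\,d\nu_s\,d\nu'_{s'}$. The lengths of the first and last pieces are stochastically at most $E_s$, so by \eqref{eq:dom} the pairs involving them contribute $O(1)=o(sR)$. Hence
\[
\E\Big|\Gamma(\mu_s,\mu'_{s'})-s^2\varrho^2\iint|J\cap J'|^2\,\mu_s(dJ)\mu'_{s'}(dJ')\Big|=o(sR\varrho^2).
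\]
The double integral equals
\[
\iint_{(I\cap I')^2}\mu_s\{J:z,z'\in J\}\;\mu'_{s'}\{J':z,z'\in J'\}\,dz\,dz'.
\]
Put $z=Rx$ and $z'=z+\beta/s$. Each factor is at most $e^{-|\beta|}$. By Lemma~\ref{lem:weights}(b) it tends to $w^2e^{-|\beta|}$ when $x$ is interior to $U\cap U'$. So the double integral is $(w^4|U\cap U'|+o(1))R/s$, and we conclude that
\begin{equation}\label{eq:pointwise}
\frac{s\log^2R}R\,\Gamma(\mu_s,\mu'_{s+\tau})\longrightarrow w^2|U\cap U'|\quad\text{in }L^1.
\end{equation}

By \eqref{eq:es}, the mean of the left side of \eqref{eq:pointwise} is bounded uniformly in $w\in[\delta,v-\delta]$. By stationarity and dominated convergence in $w$, the contribution of Case (iii) to $(\log R/R)\langle M,M'\rangle_1$ tends in $L^1$ to $|U\cap U'|\int_\delta^{v-\delta}w^2\,dw$. By \eqref{eq:CS}, Cases (i) and (ii) contribute at most $C\sqrt\delta/v+o(1)$ in $L^1$. Letting $\delta\downarrow0$ completes the proof.
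\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $M^i$ be the martingale \eqref{eq:M} for $I=RU_i$ and $t=t_i$. Then \eqref{eq:P1} follows from \eqref{eq:error} and Lemma~\ref{lem:nonlinear}, \eqref{eq:P2} from Lemma~\ref{lem:bracket}, and \eqref{eq:P3} from Lemma~\ref{lem:mart}.
\end{proof}

\appendix
\section{Technical results}

We first give the coupling estimate used in Lemma~\ref{lem:MZ}. It is based on the familiar ancestral process of two sampled chromosomes.

\begin{lem}\label{lem:coupling}
Let $f$ be a centred function of the restriction of $\Pi$ to an interval $J$ of length at most $\ell$. Then for $T>0$
\[
\|P_Tf\|_p\le2\big(2(1+\ell)(1+T)e^{-T}\big)^{1/(2p)}\|f\|_{2p}.
\]
\end{lem}

\begin{proof}
Let $\Pi_0,\Pi'_0$ be independent stationary partitions of $J$. Each has at most $1+\ell$ segments on average, as one sees by applying \eqref{eq:pair} along a fine grid and using Fatou's lemma.

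Consider lineages that carry pairs of subsets of $J$. Start from the lineages $(b,\emptyset)$ for $b\in\Pi_0$ and $(\emptyset,b')$ for $b'\in\Pi'_0$. Each pair of lineages merges at rate $1$. Each lineage splits at $z\in J$ at rate $dz$, and empty lineages are discarded. The two coordinates are then partitioning processes $\Pi$ and $\Pi'$. Call a locus \emph{coupled} once its two copies lie on the same lineage. This happens at rate $1$ and is never undone. If all loci are coupled at time $T$, then $\Pi_T=\Pi'_T$.

The loci not coupled at time $T$ form a finite union of intervals. If this set is nonempty, let $z$ be its minimum. Then either $z$ is the left endpoint of a segment of $\Pi_0$ or $\Pi'_0$, or a lineage carrying $z$ has split at $z$ before time $T$. The expected number of points of the first kind that are not coupled at time $T$ is at most $2(1+\ell)e^{-T}$. For the second kind it is at most $\int_0^T2\ell e^{-t}e^{-(T-t)}\,dt$. Hence
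\[
\PP(\Pi_T\ne\Pi'_T)\le2(1+\ell)(1+T)e^{-T}.
\]
Finally, $P_Tf(\Pi_0)=\E[f(\Pi_T)-f(\Pi'_T)\mid\Pi_0]$, and H\"older's inequality gives the claim.
\end{proof}

\subsection{Proof of Lemma \ref{lem:weights}}

\paragraph{Proof of (a).}
By \eqref{eq:pair} we have $m(r)-1\ge r/(1+r)$. Together with $m(r)\sim r/\log r$, this shows that for all sufficiently large $A$
\begin{equation}\label{eq:mlower}
m(r)-1\ge\frac78\,\frac r{\log(r+A)}\qquad\text{for all }r>0.
\end{equation}
Put $g(x)=\log^{-3/4}(x+A)$. For $0<x'\le x$ we have
\begin{equation}\label{eq:ratio}
\frac{\log(x+A)}{\log(x'+A)}\le1+\frac{\log(x/x')}{\log A}.
\end{equation}
Write $\eps_A$ for quantities that depend only on $A$ and vanish as $A\to\infty$. By \eqref{eq:ratio},
\[
\int_0^x\big(g(x')-g(x)\big)dx'=\int_0^xx'|g'(x')|\,dx'\le\frac34\int_0^x\frac{dx'}{\log^{7/4}(x'+A)}\le\Big(\frac34+\eps_A\Big)\frac{x\,g(x)}{\log(x+A)}.
\]
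Again by \eqref{eq:ratio}, and since $x\log(r/x)\le r/e$,
\[
\frac\xi{\log(\xi+A)}+\frac\zeta{\log(\zeta+A)}\le(1+\eps_A)\frac{\xi+\zeta}{\log(\xi+\zeta+A)}\qquad\text{for }\xi,\zeta>0.
\]

Let $\xi_u$ and $\zeta_u$ be independent processes that jump from $x$ into $dx'$ at rate $dx'$, for $0<x'<x$. Put
\[
\Omega_u=\exp\Big(-\int_0^u\big(m(\xi_{u'}+\zeta_{u'})-1\big)\,du'\Big).
\]
Fix $A$ large. The two preceding estimates and \eqref{eq:mlower} show that $\Omega_ug(\xi_u)g(\zeta_u)$ is a supermartingale. Suppose that $\xi_0,\zeta_0\ge\sqrt R$. Each of $\xi_u$ and $\zeta_u$ exceeds $u^{-1}\log R$ with probability at most $1/R$. Since $\Omega_u\le1$ and $g$ is decreasing,
\begin{equation}\label{eq:Omega}
\E[\Omega_u]\le\frac{g(\sqrt R)^2}{g(u^{-1}\log R)^2}+\frac2R\lesssim\Big(\frac{\lambda_u}{\log R}\Big)^{3/2}.
\end{equation}

Now let $J=[x,y)$ be inner. By the Mecke formula, the density of $\mu_s$ with respect to $\nu_s$ at $J$ is the expected weight of $J$ in the following configuration. Cuts at $x$ and $y$ are made at independent uniform times in $[0,s]$, there is no cut inside $J$, and the cuts outside $J$ are Poisson. Let $\sigma$ be the earlier of the two uniform times. For $u<\sigma$ the piece containing $J$ is $[x-\xi_u,y+\zeta_u)$, with $\xi,\zeta$ as above and independent of $\sigma$. As $\kappa=\frac12+(m-1)$ and $m\ge1$ is nondecreasing, the weight is at most $e^{-s/2}\Omega_\sigma$. The claim follows from \eqref{eq:Omega} and $\E[\lambda_\sigma^{3/2}]\lesssim\lambda_s^{3/2}$.

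\paragraph{Proof of (b).}
Let $\xi_u$ and $\zeta_u$ now be the distances from $z$ to the nearest cuts in $\R$ on either side at time $u$. They are independent and exponential with rate $u$. Put $u_0=\sqrt{\log R}/R$. Times $u\le u_0$ contribute at most $u_0m(R)\to0$ to the exponent of the weight. With probability tending to one, $\xi_{u_0},\zeta_{u_0}<\eps R$. In that case the piece containing $z$ has length $\xi_u+\zeta_u$ for all $u\ge u_0$.

Since $m(r)\sim r/\log r$ and $m\lesssim h$, dominated convergence gives
\[
\E\Big|m(\xi_u+\zeta_u)-\frac12-\frac{\xi_u+\zeta_u}{\log(1/u)}\Big|=o\Big(\frac1{u\log(1/u)}\Big)\qquad\text{as }u\to0.
\]
Moreover $\int_{u_0}^sdu/(u\log(1/u))\to\log(1/w)$. So the weight is $\exp(-\Theta+o(1))$ in probability, where
\[
\Theta=\int_{u_0}^s\frac{\xi_u+\zeta_u}{\log(1/u)}\,du,\qquad\E[\Theta]\longrightarrow2\log(1/w).
\]
For $u\le u'$, the lack of memory of the exponential law makes $\xi_u-\xi_{u'}$ independent of $\xi_{u'}$. Hence $\operatorname{Cov}(\xi_u,\xi_{u'})=(u')^{-2}$, and
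\[
\operatorname{Var}\Theta\le\frac{4\log(s/u_0)}{\log^2(1/s)}\longrightarrow0.
\]
The weight therefore converges in probability to $e^{-2\log(1/w)}=w^2$. None of these estimates depends on $z$.\hfill$\square$

\begin{thebibliography}{BBDP23}

\bibitem[BBDP23]{BBDP23} M.~Birkner, F.~Boenkost, I.~Dahmer and C.~Pokalyuk. On the fixation probability of an advantageous allele in a population with skewed offspring distribution. arXiv preprint, 2023.

\bibitem[BBE13]{BBE13} M.~Birkner, J.~Blath and B.~Eldon. An ancestral recombination graph for diploid populations with skewed offspring distribution. \emph{Genetics} 193:255--290, 2013.

\bibitem[DJ99]{DJ99} B.~Derrida and B.~Jung-Muller. The genealogical tree of a chromosome. \emph{J. Statist. Phys.} 94:277--298, 1999.

\bibitem[DPP15]{DPP15} A.~Depperschmidt, E.~Pardoux and P.~Pfaffelhuber. A mixing tree-valued process arising under neutral evolution with recombination. \emph{Electron. J. Probab.} 20, 2015.

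\bibitem[EPB16]{EPB16} M.~Esser, S.~Probst and E.~Baake. Partitioning, duality, and linkage disequilibria in the Moran model with recombination. \emph{J. Math. Biol.} 73:161--197, 2016.

\bibitem[GLSS15]{GLSS15} D.~Gavinsky, S.~Lovett, M.~Saks and S.~Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47:99--108, 2015.

\bibitem[Gri84]{G84} R.~C.~Griffiths. Asymptotic line-of-descent distributions. \emph{J. Math. Biol.} 21:67--75, 1984.

\bibitem[GZ08]{GZ08} P.~W.~Glynn and A.~Zeevi. Bounding stationary expectations of Markov processes. In \emph{Markov Processes and Related Topics}, IMS Collections 4, 195--214, 2008.

\bibitem[HS78]{HS78} R.~A.~Holley and D.~W.~Stroock. Generalized Ornstein--Uhlenbeck processes and infinite particle branching Brownian motions. \emph{Publ. Res. Inst. Math. Sci.} 14:741--788, 1978.

\bibitem[Hud83]{H83} R.~R.~Hudson. Properties of a neutral allele model with intragenic recombination. \emph{Theoret. Population Biol.} 23:183--201, 1983.

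\bibitem[JS03]{JS03} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem[LLP80]{LLP80} E.~Lenglart, D.~L\'epingle and M.~Pratelli. Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales. In \emph{S\'eminaire de Probabilit\'es XIV}, 26--48, Springer, 1980.

\bibitem[LMS21]{LMS21} A.~Lambert, V.~Mir\'o Pina and E.~Schertzer. Chromosome painting: how recombination mixes ancestral colors. \emph{Ann. Appl. Probab.} 31:826--864, 2021. arXiv:1807.09116.

\bibitem[WH97]{WH97} C.~Wiuf and J.~Hein. On the number of ancestors to a DNA sequence. \emph{Genetics} 147:1459--1468, 1997.

\end{thebibliography}

\end{document}
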